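# Ovals minimize perimeter at small Fraenkel asymmetry: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese and Leonardi proved that, in the plane, the optimal lower bound for the isoperimetric deficit in powers of the Fraenkel asymmetry is determined to every order by *ovals*, convex sets bounded by four circular arcs. We give an elementary proof of a stronger statement: for every small asymmetry, an oval is the unique set of least deficit. The proof uses no existence theory, regularity theory or symmetrization. Independently, we give a short proof of their Iterative Selection Principle in every dimension.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^n$ and let $P$ denote perimeter. Sets are measurable and are identified up to null sets. For $|E|=|B|$, the *deficit* and the *Fraenkel asymmetry* are
$$\delta(E)=\frac{P(E)}{P(B)}-1,\qquad \alpha(E)=\inf_x\frac{|E\triangle(B+x)|}{|B|}.$$
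Both extend by scale invariance to all sets of positive finite measure. The optimal coefficients in the estimate
$$\delta(E)\ge \sum_{k=1}^m c_k\,\alpha(E)^k+o(\alpha(E)^m)\tag{1}$$
are defined recursively, as long as the earlier ones are finite, by
$$Q^{(m)}(E)=\frac{\delta(E)-\sum_{k<m}c_k\,\alpha(E)^k}{\alpha(E)^m},\qquad c_m=\liminf_{\alpha(E)\to0^+}Q^{(m)}(E).$$

An *oval* is, up to similarity, a planar set of area $\pi$ whose boundary is $C^1$ and consists of four circular arcs: two congruent ones outside $B$ with curvature greater than $1$, and two congruent ones inside $B$ with curvature in $(0,1)$.

### Known results

Fusco, Maggi and Pratelli [10] proved that $\delta\ge C(n)\alpha^2$. Hall [11] conjectured that $c_2=\frac{\pi}{8(4-\pi)}$ in the plane. This was proved for convex sets by Hall, Hayman and Weitsman [12, 13], and in general by Cicalese and Leonardi [6]. Using Bonnesen's annular symmetrization, Campi [4] found the *convex* sets of least deficit for each asymmetry. They are ovals when the asymmetry is small. Alvino, Ferone and Nitsch [1] gave another proof.

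The main theorem of Cicalese and Leonardi [7, Theorem 6.1 and Corollary 6.2] concerns all planar sets and all orders. It says that $c_m$ is the limit of $Q^{(m)}$ along a sequence of ovals, so that any estimate of the form (1) valid for ovals is valid for all sets. The proof has four stages:

1. Concentration-compactness gives minimizers of penalized functionals.
2. Regularity theory shows that they converge smoothly to the disk. This is the Iterative Selection Principle.
3. A first variation, together with the equality case of Brunn–Minkowski, shows that they are bounded by circular arcs.
4. Annular symmetrization reduces the number of arcs to four.

Bianchini, Croce and Henrot [2] later recovered the leading constant by a different rearrangement. Hensel and Laux [14] gave a calibration proof of the quantitative isoperimetric inequality, with a sharp constant for a different distance. I know of no other proof of the all-orders theorem.

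### What is new

**Theorem 1.** *Let $n=2$. There are $\alpha_0>0$ and ovals $\Omega_\alpha$ of asymmetry $\alpha$, for $0<\alpha\le\alpha_0$, such that*
$$\alpha(E)=\alpha\quad\Longrightarrow\quad\delta(E)\ge\delta(\Omega_\alpha),$$
*with equality only if $E$ is similar to $\Omega_\alpha$. The function $\varphi(\alpha)=\delta(\Omega_\alpha)$ extends to an even analytic function on $[-\alpha_0,\alpha_0]$, and $\varphi(\alpha)=\frac{\pi}{8(4-\pi)}\alpha^2+O(\alpha^4)$.*

This exact inequality contains the theorem of [7]. It also gives the finiteness of the $c_m$, which is an inductive assumption there.

**Corollary 2.** *Let $n=2$ and $m\ge1$.*

(a) *The number $c_m$ is finite. It is the $m$-th Taylor coefficient of $\varphi$, and $c_m=\lim_{\alpha\to0}Q^{(m)}(\Omega_\alpha)$.*

(b) *An estimate of the form (1), with any coefficients, that holds for ovals holds for all planar sets.*

(c) *Let $\alpha_j\to0^+$. For large $j$, the penalized functional of [7],*
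$$Q^{(m)}_j(E)=Q^{(m)}(E)+\frac{(\alpha(E)/\alpha_j-1)^2}{\alpha(E)},$$
*attains its minimum among sets of positive asymmetry. Every minimizer $E_j$ is an oval, $\alpha(E_j)\to0$, and $Q^{(m)}(E_j)\to c_m$.*

The main new argument is in Section 3. It compares a convex body directly with the oval, using Cauchy–Schwarz once and one derivative along a family of tangent circles. Two known elementary observations, proved in Section 4, reduce the general case to this one.

Beyond calculus, the planar proof uses only the classical isoperimetric theorem, Blaschke's selection theorem, smooth approximation of sets of finite perimeter, and the fact that taking the convex hull of a smooth connected planar domain does not increase perimeter. In particular, it does not use the convex results of [1, 4].

Section 6 is independent of the rest. It proves the Iterative Selection Principle in all dimensions, without the existence theorem or the penalized functionals of [7].

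In Sections 2–5 we identify $\mathbb R^2$ with $\mathbb C$. For $|E|=\pi$ we write
$$a(E)=\inf_x|E\setminus(B+x)|=\tfrac\pi2\,\alpha(E).$$

## 2. The ovals

Let $0<\beta<\sigma<\pi/2$, and put
$$\tau=\sigma-\beta,\qquad c=\cos\tau,\qquad s=\sin\tau,\qquad \bar\sigma=\tfrac\pi2-\sigma.$$
Consider the circles with centres $(s/\sin\sigma,0)$ and $(0,-s/\cos\sigma)$ and respective radii
$$u_+=\frac{\sin\beta}{\sin\sigma}=c-s\cot\sigma<1,\qquad u_-=\frac{\cos\beta}{\cos\sigma}=c+s\cot\bar\sigma>1.$$
Both pass through $e^{i\beta}$ with outer normal $e^{i\sigma}$, so both cross $\partial B$ at the angle $\tau$.

Follow the first circle from the positive $x$-axis to $e^{i\beta}$, and then the second circle to the positive $y$-axis. The two arcs have openings $\sigma$ and $\bar\sigma$, and the distance to the origin strictly decreases along them. Reflecting in both axes gives the boundary of a convex $C^1$ body $\Omega$.

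A quarter of $\Omega$ consists of two sectors minus a right triangle. Hence
$$P(\Omega)=4(u_+\sigma+u_-\bar\sigma)=2\pi c+sM,$$
$$|\Omega|=2u_+^2\sigma+2u_-^2\bar\sigma-2s(u_--u_+)=\pi+csM-s^2N,$$
where
$$M=4(\bar\sigma\cot\bar\sigma-\sigma\cot\sigma),\qquad N=\pi+\frac4{\sin2\sigma}-2\sigma\cot^2\sigma-2\bar\sigma\cot^2\bar\sigma .$$
Thus $\Omega$ has area $\pi$, and is an oval, when $\tan\tau=M/N$.

At $\sigma=\pi/4$ we have $M=0$, $M'=4\pi-8\neq0$ and $N=4$. So this equation defines an analytic function $\sigma(\tau)$ near $\tau=0$, with $\sigma(0)=\pi/4$. Along this family,
$$P(\Omega)=2\pi c+s^2N/c=2\pi+(4-\pi)\tau^2+O(\tau^3),$$
$$b:=|\Omega\setminus B|=2(u_+^2\sigma+u_+s-\beta)=(4-\pi)\tau+O(\tau^2).$$
In these formulas, replacing $\tau$ by $-\tau$ exchanges $\sigma$ with $\bar\sigma$, $u_+$ with $u_-$, and $\beta$ with $\pi/2-\beta$. So the perimeter is even in $\tau$, and $b(\tau)+b(-\tau)=|\Omega|-\pi=0$.

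We may therefore use $b$ as the parameter. Write $\Omega(b)$ for the oval, with $\Omega(0)=B$. Its perimeter is an even analytic function
$$\Phi(b)=2\pi+\frac{b^2}{4-\pi}+O(b^4).\tag{2}$$
Fix $b_0>0$ so small that, for $0<b\le b_0$,
$$0<\Phi'(b)\le\frac14,\qquad b>\pi\tan^2\tau,\qquad u_\pm>\frac1{2c}.\tag{3}$$

The horizontal and vertical sections of $\Omega$ are intervals centred on the axes. Slicing first horizontally and then vertically gives
$$|\Omega\cap(B+(x,y))|\le|\Omega\cap(B+(0,y))|\le|\Omega\cap B|.$$
Hence $a(\Omega(b))=b$.

## 3. Comparison with the oval

Let $K$ be a convex body with the origin in its interior. Its boundary is a Lipschitz polar graph $\rho=\rho(\theta)$. Put $r=\min\rho$ and $R=\max\rho$. Call $K$ *alternating* if $\rho$ takes the values $R,r,R,r$ at four points in cyclic order.

**Proposition 3.** *If $K$ is alternating, $|K|=\pi$ and $b=|K\setminus B|\le b_0$, then $P(K)\ge\Phi(b)$. Equality holds only if $K$ is a rotation of $\Omega(b)$.*

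*Proof.* We may assume $b>0$. Let $\Omega=\Omega(b)$, with parameters $\tau,c,s,u_\pm$. For $t>0$ and a part $\Gamma$ of a polar graph with arclength element $d\ell$, define
$$p_t(\rho)=c+\frac{\rho^2-1}{2t},\qquad W_t(\Gamma)=\int_\Gamma\bigl(d\ell-p_t(\rho)\,d\theta\bigr).$$
Let $\partial_+$ and $\partial_-$ denote the parts of a boundary where $\rho>1$ and $\rho\le1$, respectively. Since $|K\setminus B|=|B\setminus K|=b$, any $t_+,t_->0$ satisfy
$$W_{t_+}(\partial_+K)+W_{t_-}(\partial_-K)=P(K)-2\pi c-\frac b{t_+}+\frac b{t_-}.$$
The same identity holds for $\Omega$. It therefore suffices to find $t_\pm$ such that
$$W_{t_\pm}(\partial_\pm K)\ge W_{t_\pm}(\partial_\pm\Omega).\tag{4}$$

**Step 1: a family of circles.** For $u>1/(2c)$, let $D_u$ be the disk of radius $u$ centred at $z=1-ue^{i\tau}$. Its boundary passes through $1$ with outer normal $e^{i\tau}$. These disks are tangent to each other at $1$ and increase with $u$. They contain the origin, because $|z|^2=1-2cu+u^2<u^2$. By construction, $\partial_\pm\Omega$ consists of two rotated copies of $\partial_\pm D_{u_\pm}$.

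Let $\nu$ be the outer normal at $x\in\partial D_u$. Expanding $|x-u\nu|^2=|z|^2$ gives
$$\rho^2\,\frac{d\theta}{d\ell}=x\cdot\nu=p_u(\rho)\qquad\text{on }\partial D_u.\tag{5}$$
The extreme values $u\pm|z|$ of $\rho$ on $\partial D_u$ are the two roots of $p_u(\rho)=\rho$. Between them we have $0<p_u(\rho)<\rho$. The value $1$ lies between them, since $p_u(1)=c<1$.

Both $\pi(R^2-1)$ and $\pi(1-r^2)$ are at least $b$. By (3), it follows that $R>1/c$ and $r<c$. Hence the numbers
$$t_+=\frac{R^2-1}{2(R-c)},\qquad t_-=\frac{1-r^2}{2(c-r)}$$
both exceed $1/(2c)$. They satisfy $p_{t_+}(R)=R$ and $p_{t_-}(r)=r$. Thus $R$ is the maximum of $\rho$ on $\partial D_{t_+}$, and $r$ is the minimum of $\rho$ on $\partial D_{t_-}$.

**Step 2: from $K$ to the circles.** Let $p=p_{t_+}$ on $[1,R]$ and $p=p_{t_-}$ on $[r,1]$, and put $q=\sqrt{1-p^2/\rho^2}$. Since $d\ell^2=\rho^2d\theta^2+d\rho^2$, Cauchy–Schwarz gives
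$$d\ell-p\,d\theta\ge q\,|d\rho|,\tag{6}$$
with equality exactly when $\rho^2\,d\theta/d\ell=p$.

By (5), equality holds on $\partial_+D_{t_+}$ and on $\partial_-D_{t_-}$. On these arcs $\rho$ runs exactly twice through $(1,R)$ and $(r,1)$, respectively. On $\partial K$ it takes every value in $(r,R)$ at least four times. Therefore
$$\begin{aligned}
W_{t_+}(\partial_+K)&\ge4\int_1^Rq\,d\rho=2W_{t_+}(\partial_+D_{t_+}),\\
W_{t_-}(\partial_-K)&\ge4\int_r^1q\,d\rho=2W_{t_-}(\partial_-D_{t_-}).
\end{aligned}\tag{7}$$

**Step 3: from the circles to the oval.** We claim that, for $t,u>1/(2c)$,
$$W_t(\partial_\pm D_t)\ge W_t(\partial_\pm D_u),\quad\text{with equality only if }u=t.\tag{8}$$
Let $L_\pm(u)$ be the length of $\partial_\pm D_u$, and let $\Theta_\pm(u)$ be the angle it subtends at the origin. Put $A_+(u)=|D_u\setminus B|$ and $A_-(u)=-|B\setminus D_u|$. Then
$$W_t(\partial_\pm D_u)=L_\pm-c\,\Theta_\pm-A_\pm/t.$$

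The triangle with vertices $0,1,z$ has angle $\tau$ at $1$ and angle $\gamma=-\arg z$ at $0$. Hence
$$\Theta_+=2\gamma,\qquad L_+=2u(\gamma+\tau),\qquad A_+=u^2(\gamma+\tau)+us-\gamma .$$
Differentiating $\gamma=-\arg(1-ue^{i\tau})$ gives $s=(1-2cu+u^2)\gamma'$. Therefore
$$A_+'=2u(\gamma+\tau)+2u(u-c)\gamma'=u\,(L_+-c\,\Theta_+)'.$$
The corresponding identity for $A_-$ follows by subtraction, because
$$L_++L_-=2\pi u,\qquad\Theta_++\Theta_-=2\pi,\qquad A_++A_-=\pi(u^2-1).$$
Consequently
$$\frac{d}{du}W_t(\partial_\pm D_u)=\Bigl(\frac1u-\frac1t\Bigr)A_\pm'(u).$$
The disks are nested and their boundaries meet only at $1$, so both $A_+$ and $A_-$ are strictly increasing. This proves (8).

Now (7), followed by (8) with $t=t_\pm$ and $u=u_\pm$, gives (4). Hence $P(K)\ge P(\Omega)$.

**Equality.** Suppose $P(K)=P(\Omega)$. Then $t_\pm=u_\pm$ by (8), so $K$ and $\Omega$ have the same $r$ and $R$. Both boundaries give equality in (6), so both radial functions satisfy $|d\rho/d\theta|=\rho^2q/p$ almost everywhere. Put
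$$G(y)=\int_r^y\frac{p}{\rho^2q}\,d\rho .$$
Integrating along a quarter of $\partial\Omega$ shows that $G(R)=\pi/2$.

For either body, $G\circ\rho$ is continuous, and it is locally Lipschitz with slope $\pm1$ where $r<\rho<R$. Hence it is $1$-Lipschitz. It takes the values $\frac\pi2,0,\frac\pi2,0$ in cyclic order on a circle of length $2\pi$. These four points must then be equally spaced, and $G\circ\rho$ must be affine between them. Since $G$ is injective, $K$ is a rotation of $\Omega$. ∎

Step 2 is a calibration form of the idea behind Bonnesen's symmetrization [3]. The identity for $A_\pm'$ in Step 3 is the classical first variation formula for a capillary drop with fixed contact angle.

## 4. Two reductions

The first reduction is Bonnesen's choice of centre [3].

**Lemma 4.** *There is $\eta\in(0,\pi/2)$ such that every convex body of area $\pi$ and perimeter at most $2\pi+\eta$ has an alternating translate $K$ with $|K\setminus B|\le b_0$.*

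*Proof.* For $x\in K$, let $R(x)$ and $r(x)$ be the largest and smallest distances from $x$ to points of $\partial K$. Translate so that $R(x)-r(x)$ is minimal at $x=0$, and write $R=R(0)$, $r=r(0)$.

By Blaschke's theorem and the equality case of the isoperimetric inequality, $K$ is arbitrarily close to a unit disk in the Hausdorff distance when $\eta$ is small. So $R-r$ is then arbitrarily small. Since $r\le1\le R$, for small $\eta$ the origin is interior to $K$ and $|K\setminus B|\le\pi(R^2-1)\le b_0$.

Suppose $K$ is not alternating. Then $r<R$, and the compact sets of directions $\{\rho=R\}$ and $\{\rho=r\}$ lie in disjoint closed arcs of the unit circle. A line strictly separates these arcs. So there are a unit vector $e$ and a number $\lambda$ such that, for $y\in\partial K$,
$$e\cdot\frac y{|y|}>\lambda\ \text{ if }|y|=R,\qquad e\cdot\frac y{|y|}<\lambda\ \text{ if }|y|=r.$$
Uniformly on $\partial K$ we have $|y-he|=|y|-h\,e\cdot y/|y|+O(h^2)$. By compactness, $R(he)<R-h\lambda$ and $r(he)>r-h\lambda$ for small $h>0$. This contradicts the minimality of $R-r$. ∎

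The second reduction says that nonconvexity costs perimeter at a linear rate. Figalli and Zhang [9] record an estimate of this kind as an easy planar observation.

**Lemma 5.** *If $|E|=\pi$ and $P(E)<5\pi/2$, there is a convex body $K$ of area $\pi$ with*
$$P(K)+\tfrac12|E\setminus K|\le P(E).$$

*Proof.* First let $E$ be bounded, open and smooth, with components $E_i$, of which $E_0$ has the largest area. The isoperimetric inequality gives
$$\frac{5\pi}2>\sum_i2\sqrt{\pi|E_i|}\ge2\pi\sqrt{\pi/|E_0|}.$$
Thus $|E_0|>16\pi/25$. The remaining area $v=|E\setminus E_0|$ is less than $9\pi/25$, so $P(E\setminus E_0)\ge2\sqrt{\pi v}\ge3v$. The closed convex hull $H$ of $E_0$ therefore satisfies
$$P(H)+3v\le P(E).$$

Write $|H|=\pi\lambda^2$. Then $4/5<\lambda<5/4$, because $H\supset E_0$ and $2\pi\lambda\le P(H)$. Let $K$ be the dilate of $H$ by the factor $1/\lambda$ about an interior point.

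If $\lambda\le1$, then $|E\setminus K|\le v$ and $\pi(1-\lambda^2)\le v$. Hence
$$P(K)-P(H)=\frac{1-\lambda^2}{\lambda(1+\lambda)}P(H)\le2v.$$
If $\lambda>1$, then $|E\setminus K|\le v+\pi(\lambda^2-1)$, and
$$P(H)-P(K)=(\lambda-1)P(K)\ge2\pi(\lambda-1)\ge\tfrac\pi2(\lambda^2-1).$$
In both cases the claim follows.

For general $E$, take bounded smooth open sets $F_k$ of area $\pi$ with $|F_k\triangle E|\to0$ and $P(F_k)\to P(E)$; see [15, Chapter 13]. The corresponding bodies $K_k$ have bounded perimeters, hence bounded diameters. They stay in a bounded region, because $|F_k\cap K_k|\ge5\pi-2P(F_k)$ is bounded away from zero. By Blaschke's theorem a subsequence converges, and its limit is the required $K$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Choose $a_0\in(0,b_0]$ with $\Phi(a_0)\le2\pi+\eta$. Suppose that
$$|E|=\pi,\qquad 0<a:=a(E)\le a_0,\qquad P(E)\le\Phi(a).$$
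We must show that $E$ is congruent to $\Omega(a)$.

Take $K$ from Lemma 5, and translate $E$ and $K$ together as in Lemma 4. Put $b=|K\setminus B|\le b_0$ and $\varepsilon=|E\setminus K|$. Then $a\le|E\setminus B|\le b+\varepsilon$. Proposition 3, Lemma 5 and (3) give
$$\Phi(b)+\frac\varepsilon2\ \le\ P(K)+\frac\varepsilon2\ \le\ P(E)\ \le\ \Phi(a)\ \le\ \Phi(b)+\frac\varepsilon4 .$$
Hence $\varepsilon=0$, $E=K$ and $P(K)=\Phi(b)$. By Proposition 3, $E$ is a rotation of $\Omega(b)$, and so $b=a$.

The theorem follows with $\alpha_0=2a_0/\pi$ and $\Omega_\alpha=\Omega(\pi\alpha/2)$. The assertions about $\varphi(\alpha)=\Phi(\pi\alpha/2)/(2\pi)-1$ follow from (2). ∎

*Proof of Corollary 2.* By Theorem 1, $\Omega_\alpha$ is the unique minimizer of $Q^{(m)}$, up to similarity, among sets of asymmetry $\alpha\le\alpha_0$. Hence
$$c_m=\liminf_{\alpha\to0^+}\alpha^{-m}\Bigl(\varphi(\alpha)-\sum_{k<m}c_k\alpha^k\Bigr).$$
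Since $\varphi$ is analytic, (a) follows by induction. Part (b) is immediate from $\delta(E)\ge\delta(\Omega_{\alpha(E)})$.

For (c), note that $Q^{(m)}$ is bounded below. This follows from (a) when $\alpha(E)\le\alpha_0$, and from $\delta\ge0$ otherwise. Also $Q^{(m)}_j(\Omega_{\alpha_j})\to c_m$. So every $E$ with $Q_j^{(m)}(E)\le Q_j^{(m)}(\Omega_{\alpha_j})$ satisfies
$$(\alpha(E)/\alpha_j-1)^2\le C\alpha(E).$$
Since $\alpha(E)\le2$, this first gives $\alpha(E)=O(\alpha_j)$, and then $\alpha(E)\in[\alpha_j/2,2\alpha_j]$ for large $j$.

By Theorem 1, the minimizers of $Q_j^{(m)}$ are therefore exactly the sets similar to $\Omega_\alpha$, where $\alpha$ minimizes the continuous function $Q^{(m)}_j(\Omega_\alpha)$ on that interval. The convergence $Q^{(m)}(E_j)\to c_m$ follows from (a). ∎

## 6. The Iterative Selection Principle in every dimension

The planar proof is complete. For $n\ge3$, Theorem 6.1 of [7] asserts only that $c_m$ is attained along the sequence provided by the following result, which is [7, Theorem 5.1].

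**Theorem 6.** *Let $n,m\ge2$, and suppose that $c_1,\dots,c_{m-1}$ are finite. There are sets $E_j\subset\mathbb R^n$ such that:*

(i) *$|E_j|=|B|$ and $0<\alpha(E_j)\to0$;*

(ii) *$Q^{(m)}(E_j)\to c_m$;*

(iii) *$\partial E_j=\{(1+w_j(x))x:x\in\partial B\}$, with $w_j\to0$ in $C^1(\partial B)$;*

(iv) *$\partial E_j$ has weak mean curvature $H_j\in L^\infty$, and $\|H_j-1\|_\infty\to0$.*

We use two standard results.

**Ekeland's principle** [8]. Let $J$ be lower semicontinuous and bounded below on a complete metric space, and suppose $J(F)\le\inf J+\varepsilon<\infty$. For every $\lambda>0$ there is a point $E$ with $J(E)\le J(F)$ and $\operatorname{dist}(E,F)\le\lambda$ that minimizes $J+\frac\varepsilon\lambda\operatorname{dist}(E,\cdot)$.

**Regularity** ([16]; see also [15, Part III]). Let $E_j\to B$ in $L^1$. Suppose that, for fixed $\Lambda$ and $r_0>0$, we have $P(E_j)\le P(F)+\Lambda|E_j\triangle F|$ whenever $E_j\triangle F$ lies in a ball of radius $r_0$. Then (iii) holds for large $j$.

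The regularity result is also quoted as background in [7]. Ekeland's principle has been used for other quantitative isoperimetric inequalities by Carazzato, Pascale and Pozzetta [5].

*Proof of Theorem 6.* The ellipsoids with semiaxes $e^h,e^{-h},1,\dots,1$ have asymmetry comparable to $|h|$ and deficit $O(h^2)$. Thus $c_1=0$, and these ellipsoids prove the theorem if $c_m=+\infty$. Assume from now on that $c_m\in[-\infty,\infty)$. Constants $C$ do not depend on $j$.

**Selection.** Choose sets $F_j$ of volume $|B|$ with $\alpha_j=\alpha(F_j)\to0^+$ and $q_j=Q^{(m)}(F_j)\to c_m$. We may assume $q_j\le C$. Define
$$g_j(y)=\sum_{k=2}^{m-1}c_ky^k+q_jy^m\qquad(0\le y\le2\alpha_j),$$
and put $g_j(y)=g_j(2\alpha_j)$ for $y>2\alpha_j$. From $q_j\le C$ and $g_j(\alpha_j)=\delta(F_j)\ge0$ we get $|q_j|\alpha_j^m\le C\alpha_j^2$. Hence
$$|g_j|\le C\alpha_j^2,\qquad \operatorname{Lip}g_j\le C\alpha_j.$$

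The sets of volume $|B|$ form a complete metric space under $|E\triangle F|/|B|$, and $\alpha$ is $1$-Lipschitz on it. The functional $J=\delta-g_j\circ\alpha$ is lower semicontinuous, is at least $-C\alpha_j^2$, and vanishes at $F_j$. Ekeland's principle with $\lambda=\alpha_j/2$ gives a set $E_j$ with $J(E_j)\le0$, with $|\alpha(E_j)-\alpha_j|\le\alpha_j/2$, and with
$$P(E_j)\le P(F)+C\alpha_j|E_j\triangle F|\qquad\text{whenever }|F|=|B|.\tag{9}$$
The inequality $J(E_j)\le0$ says that $Q^{(m)}(E_j)\le q_j$. Since $c_m$ is a lower limit, (i) and (ii) follow. We also have $\delta(E_j)\le C\alpha_j^2$. After translations, $E_j\to B$ in $L^1$.

**Proof of (iii).** Let $\phi_h$ be the flow of a smooth compactly supported field $T$ with $T(x)=x$ on $B$. If $|F\triangle B|$ and $|h|$ are below a dimensional constant, then
$$\frac d{dh}|\phi_h(F)|=\int_{\phi_h(F)}\operatorname{div}T\ge|B|.$$
Let $j$ be large, and let $F$ differ from $E_j$ only in a ball of small fixed radius $r_0$. Then $|\phi_h(F)|=|B|$ for some $h$ with $|h|\le|E_j\triangle F|/|B|$.

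To check the hypothesis of the regularity result, we may assume $P(F)\le P(E_j)\le C$. Then $P(\phi_h(F))\le P(F)+C|h|$ and $|\phi_h(F)\triangle F|\le C|h|$. Applying (9) to $\phi_h(F)$ gives $P(E_j)\le P(F)+C|E_j\triangle F|$. So (iii) holds after discarding finitely many $j$.

**Proof of (iv).** All integrals below are over $\partial E_j$, whose outer normal is $\nu$. Given a smooth compactly supported field $X$, rescale $(\mathrm{id}+hX)(E_j)$ to a set $E_{j,h}$ of volume $|B|$. This deformation has initial velocity
$$Y(x)=X(x)-\frac{x}{n|B|}\int X\cdot\nu .$$
By the area formula,
$$|E_{j,h}\triangle E_j|\le|h|\int|Y\cdot\nu|+o(h)\le C|h|\int|X\cdot\nu|+o(h).$$
Apply (9) to $E_{j,h}$ and let $h\to0$ from both sides. The first variation of perimeter is $\int\operatorname{div}_{\partial E_j}Y$, so
$$\Bigl|\int\operatorname{div}_{\partial E_j}X-(n-1)\bigl(1+\delta(E_j)\bigr)\int X\cdot\nu\Bigr|\le C\alpha_j\int|X\cdot\nu| .$$
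By $L^1$–$L^\infty$ duality, there is a function $H_j$ with $\|H_j-1\|_\infty\le C\alpha_j$ such that $\int\operatorname{div}_{\partial E_j}X=(n-1)\int H_j\,X\cdot\nu$ for all $X$. ∎
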